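# What replaces the Drinfeld twist in light-cone scattering on deformed AdS₅×S⁵?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the bosonic tree-level worldsheet amplitudes of homogeneous Yang-Baxter deformations of the AdS₅×S⁵ string in uniform light-cone gauge. The r matrix is arbitrary, and the vacuum is any regular stationary pointlike solution. Three-point amplitudes are structure constants in an eigenbasis of the Lax connection. All amplitudes with five or more legs vanish when no internal line is on shell. Under one further condition on the vacuum, the two-body T matrix is given by a single formula, which reduces to the known Drinfeld twist and momentum shift for Cartan r matrices. The particle production found in a Jordanian deformation is a three-wave resonance that conserves infinitely many charges, and we compute it at finite deformation. The same process occurs in the Abelian Schrödinger deformation, whose S matrix is therefore not a twist of the BMN one.

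## 1 Introduction

Much of what is known about the AdS₅×S⁵ string follows from the factorized scattering of its light-cone excitations. Homogeneous Yang-Baxter (YB) deformations [2,3] keep the Lax connection of the string and are associated with Drinfeld twists of its symmetry. It is therefore natural to expect that they twist its S matrix.

Van Tongeren and Zimmermann [1], extending a calculation of Ahn, Kim and Lee [4], tested this for r matrices built from the six Cartan generators. Their bosonic two-body tree-level S matrix is twisted if the light-cone generator $P_-$ is absent from $r$, and has shifted momenta if it is present. They left open the deformations that break the BMN light-cone isometries. Borsato, Driezen, Hoare, Retore and Seibold [5] later classified alternative light-cone gauges and gave non-perturbative arguments for the effect of current-current deformations on the S matrix.

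Beyond the Cartan case the expected picture fails. Borsato and Driezen [6] found cubic processes in a Jordanian deformation, using numerics and an expansion in the deformation parameter. Recent work still quotes this as a Lax-integrable model with integrability-breaking amplitudes [7]. This leads us to ask

*What is the tree-level S matrix of a general homogeneous deformation, and how does it reflect integrability?*

We answer this by constructing the generating function of tree amplitudes from the Lax connection $L(s)$. A particle is a spectral parameter $s$, which we call its rapidity, together with an eigenvector $E$ of $\operatorname{ad}L(s)$ on the vacuum. The eigenvalues give its energy $\omega(s)$ and momentum $p(s)$. With string tension $h$ and primes denoting $s$ derivatives, we find the following.

**Three legs.** The amplitude vanishes unless all three rapidities are equal, and then
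$$
\mathcal A(1,2\to3)=\frac{h}{\sinh^2 s}\,(\omega_1'p_2'-\omega_2'p_1')\,\langle \bar E_3,[E_1,E_2]\rangle . \tag{1.1}
$$

**Four legs.** The amplitude vanishes unless the rapidities are equal in pairs. If a wave packet leaves behind the same vacuum up to a symmetry, the T matrix is given by (3.9). This formula contains both cases of [1].

**Five or more legs.** All amplitudes vanish when no internal line is on shell.

In the second part of the paper we apply these results to the Jordanian and Schrödinger deformations. We obtain their decay amplitudes in closed form, as well as the two-body phases of the Jordanian AdS₅ modes.

Several ingredients are borrowed. Infinitesimal dressing transformations are standard for symmetric spaces [8], and Rosly and Selivanov generated tree diagrams from a Lax pair in sine-Gordon theory [9]. Fluctuation frequencies are routinely read off from the spectral curve [10], also for our two examples [11,12]. The classical equivalence of the deformed model with a twisted undeformed one is developed in [13]. Integrable systems with resonant three-wave interactions go back to Zakharov and Manakov, and their extra conservation laws to Zakharov and Schulman [14]. Formula (1.1) resembles the area rule of affine Toda theory, see [15].

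Section 2 fixes conventions, section 3 derives the general results, and section 4 treats the examples.

## 2 Prerequisites

### 2.1 Yang-Baxter deformed string and its Lax connection

Fermions do not contribute to tree amplitudes of bosons, so we use the bosonic model. Let $\mathfrak g=\mathfrak{so}(2,4)\oplus\mathfrak{so}(6)=\mathfrak h\oplus\mathfrak p$ be the symmetric space decomposition, $\Pi$ the projector onto $\mathfrak p$, and $\theta=1-2\Pi$. The invariant form $\langle\,,\rangle$ restricts to the unit-radius metric on $\mathfrak p$.

An antisymmetric $r=r^{ab}T_a\otimes T_b$ defines $Ry=r^{ab}T_a\langle T_b,y\rangle$. We write $x\wedge y=x\otimes y-y\otimes x$. The classical Yang-Baxter equation (CYBE) reads
$$
[Rx,Ry]=R\big([Rx,y]+[x,Ry]\big).
$$

With $j=g^{-1}dg$ and $R_g=\operatorname{Ad}_g^{-1}R\operatorname{Ad}_g$, the conformal-gauge Lagrangian is
$$
\mathcal L=\tfrac h2\langle \Pi j_-,(1+\Pi R_g)^{-1}\Pi j_+\rangle .
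$$
Here $\pm$ label the null components of one-forms, and $(*K)_\pm=\pm K_\pm$. Define $A=B+K$, with $B\in\mathfrak h$ and $K\in\mathfrak p$, by
$$
j=A+R_g{*K}. \tag{2.1}
$$
The equations of motion are equivalent to flatness, for all $s$, of [2,3]
$$
L(s)=B+\cosh s\,K+\sinh s\,{*K},\qquad L_\pm=B_\pm+e^{\pm s}K_\pm . \tag{2.2}
$$
The Virasoro constraints are $\langle K_\pm,K_\pm\rangle=0$.

### 2.2 Uniform light-cone gauge

An element $c\in\mathfrak g$ with $[\operatorname{ad}c,R]=0$ generates a symmetry, with closed Noether one-form $h\langle c,\operatorname{Ad}_g{*K}\rangle$. Take two commuting symmetries $c_\pm$, which shift coordinates $x^\pm$, and define
$$
d\tilde x^-=\langle c_-,\operatorname{Ad}_g{*K}\rangle .
$$
The uniform light-cone gauge uses $(x^+,\tilde x^-)$ as worldsheet coordinates. The generators $c_\pm$ need not be the BMN ones.

We expand around a stationary pointlike solution $g=e^{\tau c_+}g_0$, and set $g_0=1$ by conjugating $R$. On this vacuum $R_g=R$ and $L(s)$ is constant. Its light-cone coordinates $(\tau,\sigma)$ are linear functions of the conformal ones. We call the vacuum *regular* if

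1. $1+\Pi R$ is invertible on $\mathfrak p$, and $\tau,\sigma$ are independent;
2. the S⁵ parts of $K_+$ and $K_-$ are nonzero;
3. $L_\pm(s)$ are diagonalizable for generic $s$;
4. no branch of the dispersion relation is a straight line.

The last condition excludes exactly massless relativistic modes, whose tree amplitudes are known to behave differently [16]. Gapless modes with curved dispersion are allowed. We assume regularity throughout.

### 2.3 Tree amplitudes from classical solutions

Write momenta as one-forms $k=p\,d\sigma-\omega\,d\tau$, with phases $\vartheta=p\sigma-\omega\tau$. Take plane waves $\varphi_ie^{i\vartheta_i}$ of the eight transverse fields, and commuting parameters with $\epsilon_i^2=0$. The light-cone equations have a solution
$$
\varphi=\sum_{I\neq\emptyset}\epsilon^I\varphi_I\,e^{i\vartheta_I},\qquad \vartheta_I=\sum_{i\in I}\vartheta_i . \tag{2.3}
$$
Its coefficients obey $\mathcal D(k_I)\varphi_I=J_I$, where $\mathcal D$ is the kinetic matrix and $J_I$ is built from lower orders. They are unique when the $k_I$ with $|I|\geq2$ are off shell. Then $\varphi_I$ is the sum of tree diagrams with one off-shell leg.

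We normalize waves to unit particle density and write $S=1+i(2\pi)^2\delta^2(\sum k)\mathcal A$. The LSZ formula identifies amplitudes with residues,
$$
\varphi_{1\dots n-1}\simeq-\sum_{\text{waves } n}\frac{\mathcal A(1,\dots,n-1\to n)\;\varphi_n}{\omega_1+\dots+\omega_{n-1}-\omega_n(p_1+\dots+p_{n-1})}. \tag{2.4}
$$
Further outgoing legs are obtained by using conjugate waves. External legs are always taken at generic points of the dispersion curve.

## 3 Deformed BMN string

### 3.1 Dressing

Call $M$ a *section* at $s_0\notin i\pi\mathbb Z$ if $dM+[L(s_0),M]=0$. To it we associate
$$
X(s)=\frac{\cosh(s-s_0)\,M_{\mathfrak h}+M_{\mathfrak p}}{\sinh(s-s_0)}, \tag{3.1}
$$
which has residue $M$ at $s_0$. We claim that on any solution the variation
$$
\delta L=dX+[L,X],\qquad g^{-1}\delta g=X(0)+R_gX'(0),\qquad \delta\tilde x^-=\langle c_-,\operatorname{Ad}_gX'(0)\rangle \tag{3.2}
$$
preserves the equations of motion and the constraints.

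To see this, put $D=d+[B,\cdot\,]$. The section equation says
$$
D_\pm M_{\mathfrak h}=-e^{\pm s_0}[K_\pm,M_{\mathfrak p}],\qquad D_\pm M_{\mathfrak p}=-e^{\pm s_0}[K_\pm,M_{\mathfrak h}].
$$
Inserting this into (3.2), the denominator of $X$ cancels:
$$
\delta L_\pm=\pm e^{\pm s_0}[K_\pm,M_{\mathfrak p}]\pm e^{\pm s}[K_\pm,M_{\mathfrak h}].
$$
The form (2.2) is thus preserved. So is flatness, because $\delta L$ is a gauge transformation, and so is $\langle K_\pm,K_\pm\rangle$. Appendix A shows that the variations of $g$ and $\tilde x^-$ are compatible with their defining equations. This is where the CYBE enters.

Since $\delta L$ is a gauge transformation, any other section $N$, at $s_1\neq s_0$ mod $i\pi$, remains a section if
$$
\delta N=[N,X(s_1)]. \tag{3.3}
$$
For $\epsilon^2=0$ the map $1+\epsilon\delta$ sends solutions exactly to solutions, so it can be iterated.

### 3.2 Asymptotic states

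On the vacuum the components of $L(s)$ commute. Choose eigenvectors in $\mathfrak g_{\mathbb C}$, locally analytic in $s$, with
$$
[L(s),E]=-ik(s)E. \tag{3.4}
$$
Then $M=Ee^{i\vartheta}$ is a section, and (3.2) turns it into a plane wave $\varphi[E]$. The pairs $(s,E)$ and $(s+i\pi,\theta E)$ give the same $X$, so rapidities are compared modulo $i\pi$. Particles correspond to eigenvectors with non-constant $k(s)$.

In appendix B we compute the symplectic current $\Omega$ of two waves with opposite momenta. It vanishes if their rapidities differ. If they agree, it is
$$
\Omega(\varphi[E_1],\varphi[E_2])=\frac{ih\,k_1'(s)}{\sinh^2s}\langle E_1,E_2\rangle . \tag{3.5}
$$
A wave of unit density has $\Omega_\sigma(\varphi,\bar\varphi)=-i$. Denoting by $\bar E$ the eigenvector of the conjugate wave, we therefore normalize
$$
h\,p'(s)\,\langle E,\bar E\rangle=-\sinh^2s . \tag{3.6}
$$

**These are all the states.** The two-derivative part of the quadratic light-cone Lagrangian is that of eight free fields. Hence $\det\mathcal D(k)$ has leading term $(k_+k_-)^8$. Every component of the dispersion curve reaches infinity along a null direction. For given large $k_+$ there are eight roots with $k_-\ll k_+$, counted with multiplicity.

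By condition 2 and the Virasoro constraints, $K_+$ is non-null in both AdS₅ and S⁵. In each factor $\operatorname{ad}K_+$ then has a pair of opposite nonzero eigenvalues of multiplicity four. Take one sign in each factor. As $e^s\to\infty$ this gives eight eigenvalues of $\operatorname{ad}L_+(s)$ that grow like $e^s$, while $L_-(s)$ stays bounded.

Solving each of them for $s$ gives eight waves with the prescribed $k_+$. They are independent, because (3.5) pairs them non-degenerately with waves of opposite momentum. The limit $e^s\to0$ treats the other null direction, and analytic continuation covers the rest of the curve.

### 3.3 Which amplitudes can be nonzero

Dress the vacuum successively with $M_1,\dots,M_{n-1}$, using parameters $\epsilon_i$. After each step, update the remaining sections by (3.3).

Write $g=e^{\tau c_+}\hat g$. Since $c_+$ preserves $R$ and commutes with $c_-$, the factor $e^{\tau c_+}$ drops out of (3.2). By induction, the coefficient of $\epsilon^I$ in $\hat g$ and in $\tilde x^--\sigma$ is a constant times $e^{i\vartheta_I}$. The only denominators are those of (3.1).

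The transverse coordinates and $x^+-\tau$ are functions of $\hat g$. Passing to the worldsheet coordinates $(x^+,\tilde x^-)$ is a finite Taylor expansion, which introduces no new poles. We obtain a light-cone solution of the form (2.3) with the property:

> For generic individual legs, $\varphi_I$ is regular unless two rapidities coincide.

We also need a geometric fact. Suppose that $k(s)+Q(\lambda)$ lies on the dispersion curve for all $s,\lambda$ in open sets, where $k(s)$ is a branch of that curve. Then $k'(s)$ is parallel to $dQ/d\lambda$ for all $s$ and $\lambda$. By condition 4, $Q$ must be constant.

It follows first that $k_I$ is off shell for generic rapidities when $|I|\ge2$. By uniqueness, the dressed solution is the sum of tree diagrams.

Now consider the hypersurface in the space of $(s_1,\dots,s_{n-1})$ on which the total momentum is on shell. Where no internal line is on shell, the amplitude is analytic on this hypersurface and is the residue (2.4). It therefore vanishes on every component except those that locally coincide with some $\{s_i=s_j\}$.

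Suppose there is such a component and $n\geq4$. Choose a third leg $l$, and let $Q$ be the sum of all incoming momenta other than $k_l$. Since $s_l$ can be varied freely, $Q$ must be constant on the component. If $n\geq5$, then $Q$ contains another freely varying momentum, which is impossible. We conclude:

- For $n\geq5$ all amplitudes vanish when no internal line is on shell.
- For $n=4$ the amplitude is supported where $s_i=s_j$ and $k_i(s)+k_j(s)$ is independent of $s$.
- For $n=3$ it is supported on $s_1=s_2$.

### 3.4 Three-point amplitude

Put $s_1=s$ and $s_2=s+t$. By (3.3) the second dressing uses $M_2+\epsilon_1[M_2,X_1(s_2)]$, so
$$
\varphi_{12}=\frac1t\,\varphi\big[[E_2,E_1]\big]+O(1).
$$
The residue is a wave of rapidity $s$ and momentum $k_3(s)=k_1(s)+k_2(s)$. If this momentum is constant in $s$, no particle is produced. Otherwise (3.6) gives the expansion
$$
[E_2,E_1]=\frac{hp_3'}{\sinh^2s}\sum_3\langle\bar E_3,[E_1,E_2]\rangle\,E_3 .
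$$
Using $k_3'=k_1'+k_2'$, the denominator in (2.4) is, to first order in $t$,
$$
t\Big(\omega_2'-\frac{\omega_3'}{p_3'}p_2'\Big)=-\frac{t}{p_3'}\,(\omega_1'p_2'-\omega_2'p_1').
$$
Comparing the two expressions yields (1.1). The r matrix enters only through the vacuum value of $L$.

### 3.5 Two-body T matrix

Up to crossing, the remaining process is $1,2\to3,4$, with $s_3=s_1$ and $k_1-k_3$ independent of $s$. Define a section at $s_1$ by
$$
M_*=-ih\,p_1'\,[\bar E_3,E_1]\,e^{i(\vartheta_1-\vartheta_3)} . \tag{3.7}
$$
Let $X_*$ be the associated function (3.1), and put $q=X_*'(0)$.

Let $\mathfrak a$ be an Abelian algebra of symmetries that contains $c_\pm$ and on which $\Pi$ is injective. Use coordinates in which it acts by shifts. In this subsection we assume
$$
X_*(0)+Rq=c_*+\chi,\qquad c_*\in\mathfrak a_{\mathbb C}\ \text{constant},\quad \chi\in\mathfrak h_{\mathbb C}. \tag{3.8}
$$
By (3.2), this says that dressing with $M_*$ changes the vacuum only by a symmetry and a gauge transformation. We verify it in all our examples. Write $c_*^+$ for the shift of $x^+$ generated by $c_*$.

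For velocities $v_1>v_2$, write the two-body S matrix as $1+\frac ihT$. We claim that
$$
\sum_4T_{12}^{34}\,E_4=i\,[E_2,X_*(s_2)-\chi]+\big(p_2\langle c_-,q\rangle-\omega_2\,c_*^+\big)E_2 , \tag{3.9}
$$
where the phase $e^{i(\vartheta_1-\vartheta_3)}$ is dropped. In particular $s_4=s_2$.

**Derivation.** Dress first with leg 1, then with the conjugate of leg 3 at rapidity $s_1+t$, and finally with leg 2. As in section 3.4, the pole of the first two steps is a dressing with $M_*$, with parameter $i\epsilon_1\epsilon_3/(hp_1't)$.

This dressing changes $M_2$ by $[M_2,X_*(s_2)]$. Undoing the gauge transformation $\chi$ replaces $X_*$ by $X_*-\chi$. What remains is the symmetry $c_*$, which commutes with dressing, together with a constant shift of $\tilde x^-$.

The light-cone coordinates are thus displaced by $c_*^+$ and $\langle c_-,q\rangle$. Expressed in the displaced coordinates, wave 2 has changed by $\varphi[\Lambda E_2]$, where
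$$
\Lambda E_2=[E_2,X_*(s_2)-\chi]+i\big(\omega_2c_*^+-p_2\langle c_-,q\rangle\big)E_2 .
$$
The pole of the cubic coefficient is therefore $i\varphi[\Lambda E_2]/(hp_1't)$.

The denominator in (2.4) is $-tp_1'(v_1-v_2)$, so $\mathcal A=i(v_1-v_2)\Lambda/h$. Removing the Jacobian $v_1-v_2$ of the delta functions gives $T=i\Lambda$, which is (3.9).

**Gapless modes.** If the vacuum has a gapless mode, its exchange at zero momentum makes the forward amplitude depend on how the limit is taken. The derivation fixes the prescription: legs 1, 2 and 3 stay on shell. Then $T$ is the phase shift of wave 2 crossing a packet of wave 1, and it need not be antisymmetric under $1\leftrightarrow2$. For a gapped vacuum there is no ambiguity.

**Conserved charges.** In the three-point process all rapidities agree and $k_3'=k_1'+k_2'$. In the four-point process rapidities and the $k'$ agree in pairs. Both therefore conserve
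$$
Q_F=\sum_{\text{particles}}F(s_i)\,k_i'(s_i) \tag{3.10}
$$
for every $i\pi$-periodic function $F$. The usual argument against particle production requires the higher charges to distinguish one particle from two. When roots add at a common rapidity, they do not.

### 3.6 Cartan deformations

**The undeformed string.** For the BMN vacuum, $L=c_+(\cosh s\,d\tau+\sinh s\,d\sigma)$ and $[c_+,E]=iE$. Hence $\omega=\cosh s$ and $p=-\sinh s$.

Let $c_\phi,t_1,\dots,t_4$ be an orthonormal basis of the S⁵ part of $\mathfrak p$. Then $E_j\propto t_j-i[c_\phi,t_j]$. For the transition $i\to k$ of the first particle, with $m_{ki}=[t_k,t_i]$, we find
$$
M_*=p_1^2(im_{ki}+\delta_{ki}c_\phi),\qquad c_*=p_1\delta_{ki}c_\phi,\qquad \chi=ip_1\omega_1m_{ki},\qquad q=-im_{ki}-\omega_1\delta_{ki}c_\phi .
$$
Choose $x^+$ to be global time and $c_-=c_\phi$, and put $\Delta=p_1\omega_2-p_2\omega_1$. Then $X_*(s_2)-\chi=(ip_1p_2m_{ki}+p_1^2\delta_{ki}c_\phi)/\Delta$, and (3.9) becomes
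$$
T_{ij}^{kl}=\Big(\frac\Delta2+\frac{p_1^2+p_2^2}{2\Delta}\Big)\delta_{ik}\delta_{jl}+\frac{p_1p_2}{\Delta}(\delta_{il}\delta_{jk}-\delta_{ij}\delta_{kl}).
$$
This is the Feynman diagram result of [17].

**Twist and momentum shift.** Now take $r=\sum_{\mu<\nu}\Gamma_{\mu\nu}\,c_\mu\wedge c_\nu$. The generators are $c_-$, ordered first, then $c_+$ and the four transverse rotations. We normalize $\langle c_+,c_-\rangle=1$. Define particle charges by $P_+=-\omega$ and, for rotations, by $[c_\nu,E]=-iP_\nu E$.

Since $c_+$ is an eigenvector of $\Pi R$, equation (2.1) gives
$$
*K=c_+d\sigma,\qquad A=c_+d\tau+\sum_\nu\Gamma_{-\nu}c_\nu\,d\sigma .
$$
By (3.4), $\omega=\cosh s$ and $\bar p\equiv p-\sum_\nu\Gamma_{-\nu}P_\nu=-\sinh s$. At fixed rapidity, $M_*$ and $q$ are undeformed. The $\mathfrak p$ part of $M_*$ lies in the span of $c_\pm$, so (3.8) holds.

From (3.6) and (3.7), $\langle c_\nu,q\rangle$ is the matrix element of $P_\nu$ on particle 1, for $\nu\neq-$. A term $c_\nu$ in $Rq$ contributes $P_\nu$ on particle 2 to (3.9), while $c_-$ contributes nothing.

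A term $\Gamma c_\mu\wedge c_\nu$ without $c_-$ therefore adds $-\Gamma P_\mu\wedge P_\nu$ to $T$. The terms containing $c_-$ turn $p_2\langle c_-,q\rangle$ into $\bar p_2\langle c_-,q\rangle$. Altogether,
$$
T^r(p_1,p_2)=T^0(\bar p_1,\bar p_2)-\sum_{\substack{\mu<\nu\\ \mu,\nu\neq-}}\Gamma_{\mu\nu}\,P_\mu\wedge P_\nu .
$$
These are the two results of [1]. No three-point amplitude arises, because the eigenvalues $\pm i$ of $\operatorname{ad}c_+$ on three particles cannot add up to zero.

## 4 Jordanian and Schrödinger strings

### 4.1 Vacua and spectrum

Write elements of $\mathfrak{so}(2,2)=\mathfrak{sl}(2)_L\oplus\mathfrak{sl}(2)_R$ as pairs $(x_L,x_R)$, with $\theta$ exchanging the entries. With $x\cdot y=\frac12\operatorname{tr}xy$, the form is $\langle x,y\rangle=2(x_L\cdot y_L+x_R\cdot y_R)$. Let $J$ be the commuting rotation in $\mathfrak{so}(2,4)$, with $\langle J,J\rangle=-1$. Take $\mathsf h,\mathsf e\in\mathfrak{sl}(2)_R$ with $[\mathsf h,\mathsf e]=\mathsf e$.

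Both vacua have the following form in conformal coordinates:
$$
A=(a\,d\tau,\ b\,d\sigma)+c_\phi(\nu\,d\tau+w\,d\sigma),\qquad a\cdot a=-\kappa^2,\quad b\cdot b=\beta,\quad a\cdot b=\gamma .
$$
The Virasoro constraints are $\kappa^2=\beta+\nu^2+w^2$ and $\gamma=\nu w$. The deformation parameter can be absorbed into $\mathsf e$. Setting $j=c_+d\tau$ in (2.1) gives the two cases.

**Jordanian, $r=\mathsf h\wedge\mathsf e$.** Choose the base point so that $a\cdot\mathsf h=0$. Then
$$
b=(a\cdot\mathsf e)\,\mathsf h,\qquad w=\gamma=0,\qquad c_+=(a,-(\mathsf h\cdot b)\mathsf e)+\nu c_\phi .
$$
The vacuum of [6] has $\nu=1$, $\kappa^2=1/(1-\eta^2)$ and $\beta=\kappa^2-1$. We take $c_-=c_\phi$.

**Schrödinger, $r=\mathsf e\wedge c_\phi$.** Here
$$
b=-\nu\mathsf e,\qquad w=-a\cdot\mathsf e\neq0,\qquad \beta=0,\qquad c_+=(a,w\mathsf e)+\nu c_\phi .
$$
We assume $|w|<|\nu|$ and take $c_-=(0,\mathsf e)/w$.

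In both cases $(\tau,\sigma)$ are also the light-cone coordinates of the vacuum.

Put $C=\cosh\frac s2$, $S=\sinh\frac s2$, $U=Ca-Sb$ and $W=Cb-Sa$. The AdS part of the Lax connection is
$$
L=\big(U\,(C\,d\tau+S\,d\sigma),\ W\,(S\,d\tau+C\,d\sigma)\big).
$$
Define $\lambda_L^2=-U\cdot U$ and $\lambda_R^2=-W\cdot W$. Explicitly,
$$
\lambda_{L,R}^2=f_0\pm\tfrac12m^2,\qquad f_0=\tfrac12(\kappa^2-\beta)\cosh s+\gamma\sinh s,\qquad m^2=\kappa^2+\beta .
$$

Label the roots by the eigenvalues $i(n_L,n_R,n)$ of $(U,0)/\lambda_L$, $(0,W)/\lambda_R$ and $J$. Then
$$
\omega=n_L\lambda_LC+n_R\lambda_RS,\qquad p=-n_L\lambda_LS-n_R\lambda_RC . \tag{4.1}
$$
The roots $(\pm1,\pm1,\pm1)$ describe two relativistic fields $x_a$ of mass $m$. The roots $(\pm2,0,0)$ and their $\theta$ images describe the two AdS₃ modes. The S⁵ modes have squared mass $\nu^2-w^2$. Both vacua are regular.

In the Jordanian case the AdS₃ modes obey
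$$
\omega^2-p^2=2\kappa^2\pm2\sqrt{\kappa^4+p^2}.
$$
These are the branches $(\pm)$ of [6]. They are also the frequencies of the long folded string with two spins [18]. Indeed, the undeformed solution with the same Lax connection is $e^{\tau a}e^{-\sigma b}$, which is that string.

### 4.2 Particle production

Up to signs and $\theta$, the only way to add two of these roots is
$$
(1,1,1)+(1,-1,-1)=(2,0,0).
$$
Every nonzero three-point amplitude therefore involves two $x$ particles and one AdS₃ mode. In particular the amplitude for $(+)\to(+)(-)$ vanishes, as was observed numerically in [6].

Write $\lambda_L=m\cosh\psi$ and $\lambda_R=m\sinh\psi$. The two $x$ particles have
$$
\omega_i=m\cosh\alpha_i,\qquad p_i=-m\sinh\alpha_i,\qquad \alpha_{1,2}=\tfrac s2\pm\psi .
$$
From $\psi'=f_0'/(2\lambda_L\lambda_R)$ we get
$$
\alpha_1'\alpha_2'=-\frac{\mathcal G}{4\lambda_L^2\lambda_R^2},\qquad \omega_1'p_2'-\omega_2'p_1'=\frac{\mathcal G}{2\lambda_L\lambda_R},\qquad \mathcal G=\gamma^2+\kappa^2\beta .
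$$

All roots have squared length of modulus two, so $|\langle\bar E_3,[E_1,E_2]\rangle|^2=\prod_i|\langle E_i,\bar E_i\rangle|$. Using (3.6) and $p_i'=-\omega_i\alpha_i'$ in (1.1) gives
$$
|\mathcal A|^2=\left|\frac{\mathcal G\,\sinh^2s}{h\,\omega_1\omega_2\,p_3'(s)}\right| . \tag{4.2}
$$

**Jordanian deformation.** Here $\mathcal G=\eta^2/(1-\eta^2)^2$. In terms of the energy and momentum $(\omega,p)$ of the AdS₃ mode, (4.2) is
$$
|\mathcal A|^2=\frac{2\eta^2}{h(1-\eta^2)^2}\,\frac{p^2}{\sqrt{\kappa^4+p^2}}\left|\frac{\omega}{\omega_1\omega_2\,(\omega^2-p^2)}\right| . \tag{4.3}
$$
For $S^2>\beta$ this describes $(+)\to xx$. For $S^2<-\kappa^2$ one of $\omega_1,\omega_2$ is negative, and it describes $x\to x\,(-)$. These are the two processes found to be nonzero in [6]. Both conserve all the charges (3.10).

We can check (4.3) against the cubic Hamiltonian (4.6) of [6], written there in terms of fields $v,z,x_a$. On shell and up to total derivatives, its terms containing $x_a$ equal $\frac12\delta m^2\,x_ax_a$, with
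$$
\delta m^2=4\sqrt\beta\,\big(\partial_\sigma z-\sqrt\beta\,(2z+\partial_\tau v)\big).
$$
The linear equations and mode expansion of [6], with the tension restored, give
$$
2z+\partial_\tau v=-\frac{2p^2z}{\omega^2-p^2},\qquad |z|^2=\frac{|\omega^2-p^2|}{8h\,\omega\sqrt{\kappa^4+p^2}} .
$$
The dispersion relation can be written as $(\omega^2-p^2)^2+4\beta p^2=4\kappa^2\omega^2$. Using it, $|\delta m^2|^2/|4\omega_1\omega_2|$ equals (4.3) for every $\eta$.

**Schrödinger deformation.** Here $\mathcal G=\nu^2w^2\neq0$. For real $s$ with $\gamma s>0$, both $\lambda_L$ and $\lambda_R$ are real and all three energies are positive. An AdS₃ mode then decays into two $x$ particles with the nonzero amplitude (4.2).

Twisting the BMN S matrix by operators acting on one-particle states preserves particle number, and so does shifting its momenta. The dichotomy of [1] therefore fails already for an Abelian r matrix.

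### 4.3 Two-body scattering

Take $\mathfrak a$ to be the span of $(a,0)$, $(0,\mathsf e)$ and $c_\phi$. For an S⁵ particle, $M_*$ is a combination of $c_\phi$ and transverse rotations, and (3.8) is immediate.

For AdS particles, $\mathcal G\neq0$ implies that $k_1-k_3$ is constant only if $n_L$ and $n_R$ agree. The bracket (3.7) is then nonzero only for $E_3=E_1$, so the scattering is diagonal. With all quantities evaluated at $s_1$,
$$
M_*=-\sinh^2s_1\Big[\Big(\frac{n_LU}{2\lambda_L},\frac{n_RW}{2\lambda_R}\Big)+nJ\Big].
$$

Put $\zeta=\frac12(s-s_1)$. We have $U(s_1)=\cosh\zeta\,U(s)+\sinh\zeta\,W(s)$, and the same with $U$ and $W$ exchanged. Up to an $s$-independent element of $\mathfrak h$, (3.1) therefore gives
$$
X_*(s)=(f_LU,\ f_RW)-n\sinh^2s_1\coth(s-s_1)\,J,
$$
where
$$
f_{L,R}(s)=-\frac{\sinh^2s_1}{4}\Big(\frac{n_{L,R}}{\lambda_{L,R}(s_1)\sinh\zeta}-\frac{n_{R,L}}{\lambda_{R,L}(s_1)\cosh\zeta}\Big).
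$$

At $s=0$ we have $U=a$, $W=b$ and $W'=-a/2$. Inserting this into (3.8), the condition holds with
$$
c_*=\big(f_La,\ -2f_R'(\mathsf h\cdot b)\,\mathsf e\big)\quad\text{(Jordanian)},\qquad c_*=(f_La,\ f_Rb)-wf_Rc_\phi\quad\text{(Schrödinger)},
$$
where the functions are evaluated at $s=0$. Formula (3.9) thus applies to both models.

For the Jordanian model, choose $x^+$ to be the time coordinate $t$ of [6]. On the AdS part of $\mathfrak a$ this means $c^+=-\langle c,K_\tau\rangle$. Hence $c_*^+=\kappa^2f_L(0)-2\beta f_R'(0)=-p_1$. Also $\langle c_-,q\rangle=0$. The phase for two AdS particles is
$$
T=p_1\omega_2+\big[f_L\,n_L^{(2)}\lambda_L+f_R\,n_R^{(2)}\lambda_R\big]_{s=s_2}-n^{(1)}n^{(2)}\frac{\sinh s_1\sinh s_2}{\sinh(s_2-s_1)} . \tag{4.4}
$$
The $(-)$ mode is gapless, so the prescription of section 3.5 applies.

For two $x$ particles at $\eta=0$, (4.4) becomes
$$
T=\frac\Delta2-\frac{p_1^2+p_2^2}{2\Delta}-n^{(1)}n^{(2)}\frac{p_1p_2}{\Delta},
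$$
in agreement with [17]. The flavor-changing BMN amplitudes return only at $\eta=0$, where the momentum of the roots $(1,-1,n)$ becomes constant.

## 5 Conclusion

For every homogeneous deformation with a regular stationary pointlike vacuum, the vacuum Lax connection controls bosonic tree-level scattering. Away from on-shell internal lines only two kinds of process remain.

**Addition of roots.** Particles of equal rapidity can merge or split with amplitude (1.1). This conserves the charges (3.10), which reconciles the Jordanian particle production of [6] with Lax integrability. It also occurs for the Abelian Schrödinger deformation.

**Elastic scattering.** Under condition (3.8), two particles scatter according to (3.9). The r matrix appears through the vacuum and through the term $Rq$. For Cartan deformations these produce the momentum shift and the Drinfeld twist of [1].

Our results concern bosons at tree level. We have not computed the contributions supported on on-shell internal lines, which include cascades of three-point processes. Backgrounds without a regular stationary vacuum are not covered, nor are the deformed null-cusp expansions attempted in [1].

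It would be interesting to extend the dressing (3.2) to the supercoset. At loop level the decaying modes should acquire a width, and one would have to find which states should enter an exact Bethe ansatz.

## A Variation of the group element

Write $\tilde K=*K$, $x=X(0)$, $y=X'(0)$, $\rho=R_gy$ and $u=x+\rho$. Expanding $\delta L$ around $s=0$ gives
$$
\delta A=dx+[A,x],\qquad \delta\tilde K=dy+[A,y]+[\tilde K,x].
$$
We also have $\delta R_g=R_g\operatorname{ad}u-\operatorname{ad}u\,R_g$ and $d\rho+[j,\rho]=R_g(dy+[j,y])$. Then
$$
\begin{aligned}
\delta(A+R_g\tilde K)&=dx+[j,x]+R_g(dy+[A,y])+R_g[\rho,\tilde K]-[\rho,R_g\tilde K]\\
&=dx+[j,x]+R_g(dy+[j,y])\\
&=du+[j,u].
\end{aligned}
$$
The second line uses the CYBE. The result equals $\delta j$, so (2.1) is preserved.

Similarly,
$$
\delta(\operatorname{Ad}_g\tilde K)=d(\operatorname{Ad}_gy)+\operatorname{Ad}_g\big([R_gy,\tilde K]+[y,R_g\tilde K]\big).
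$$
The last term is orthogonal to $c_-$, because $R$ is antisymmetric and commutes with $\operatorname{ad}c_-$. This gives $\delta\tilde x^-$ in (3.2).

## B The symplectic current

The symplectic potential of the action is $h\langle\tilde K,g^{-1}\delta g\rangle$. For two dressings,
$$
\Omega/h=\langle\delta_1\tilde K,u_2\rangle-\langle\delta_2\tilde K,u_1\rangle-\langle\tilde K,[u_1,u_2]\rangle .
$$
The terms containing $\rho_i$ are
$$
\langle dy_1+[A,y_1],\rho_2\rangle-\langle dy_2+[A,y_2],\rho_1\rangle-\langle\tilde K,[\rho_1,\rho_2]\rangle=d\langle y_1,R_gy_2\rangle .
$$
The equality follows from the cyclic form of the CYBE,
$$
\langle\tilde K,[\rho_1,\rho_2]\rangle+\langle y_1,[\rho_2,R_g\tilde K]\rangle+\langle y_2,[R_g\tilde K,\rho_1]\rangle=0 .
$$

For waves of opposite momenta every bilinear is constant, so this exact term vanishes. A reparametrization also changes $\Omega$ only by an exact term. The answer is therefore the same in light-cone gauge.

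In the remaining terms the $\mathfrak h$ parts of $x_i$ cancel. With $\xi_i=\Pi x_i=-M_{i,\mathfrak p}/\sinh s_i$, we are left with
$$
\Omega_\pm/h=\pm\big(\langle D_\pm\xi_1,\xi_2\rangle-\langle D_\pm\xi_2,\xi_1\rangle\big)=\mp\frac{e^{\pm s_1}Y_\pm+e^{\pm s_2}Z_\pm}{\sinh s_1\sinh s_2},
$$
where $Y_\pm=\langle K_\pm,[M_{1,\mathfrak h},M_{2,\mathfrak p}]\rangle$ and $Z_\pm=\langle K_\pm,[M_{1,\mathfrak p},M_{2,\mathfrak h}]\rangle$.

Constancy of $\langle M_{1,\mathfrak h},M_{2,\mathfrak h}\rangle$ and $\langle M_{1,\mathfrak p},M_{2,\mathfrak p}\rangle$ gives
$$
e^{\pm s_2}Y_\pm=e^{\pm s_1}Z_\pm,\qquad e^{\pm s_1}Y_\pm=e^{\pm s_2}Z_\pm .
$$
Hence $\Omega=0$ unless $s_1=s_2$ modulo $i\pi$. For $s_1=s_2=s$ we obtain
$$
\Omega=-\frac{h}{\sinh^2s}\,\langle[L'(s),E_1],E_2\rangle .
$$
Differentiating (3.4) and pairing with $E_2$ gives $\langle[L',E_1],E_2\rangle=-ik_1'\langle E_1,E_2\rangle$. This proves (3.5).

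## References

1. S. J. van Tongeren and Y. Zimmermann, *Do Drinfeld twists of AdS₅×S⁵ survive light-cone quantization?*, arXiv:2112.10279.
2. F. Delduc, M. Magro and B. Vicedo, arXiv:1308.3581.
3. I. Kawaguchi, T. Matsumoto and K. Yoshida, arXiv:1401.4855; T. Matsumoto and K. Yoshida, arXiv:1501.03665.
4. C. Ahn, M. Kim and B.-H. Lee, arXiv:1211.4506.
5. R. Borsato, S. Driezen, B. Hoare, A. L. Retore and F. K. Seibold, arXiv:2312.17056.
6. R. Borsato and S. Driezen, *Particle production in a light-cone gauge fixed Jordanian deformation of AdS₅×S⁵*, arXiv:2412.08411.
7. M. Costantino, S. Penati and A. Sfondrini, arXiv:2606.27846.
8. V. E. Zakharov and A. V. Mikhailov, Sov. Phys. JETP 47 (1978) 1017; J. H. Schwarz, hep-th/9503078.
9. A. Rosly and K. Selivanov, hep-th/9801044.
10. N. Gromov and P. Vieira, hep-th/0703191.
11. R. Borsato, S. Driezen, J. M. Nieto García and L. Wyss, arXiv:2207.14748.
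12. H. Ouyang, arXiv:1709.06844.
13. B. Vicedo, arXiv:1504.06303; R. Borsato, S. Driezen and J. L. Miramontes, arXiv:2112.12025.
14. V. E. Zakharov and S. V. Manakov, JETP Lett. 18 (1973) 243; V. E. Zakharov and E. I. Schulman, Physica D 1 (1980) 192.
15. P. Dorey and D. Polvara, arXiv:2111.02210.
16. B. Hoare, N. Levine and A. A. Tseytlin, arXiv:1812.02549.
17. T. Klose, T. McLoughlin, R. Roiban and K. Zarembo, hep-th/0611169.
18. S. Frolov and A. A. Tseytlin, hep-th/0204226.
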